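\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PSD}{\mathsf{PSD}}
\newcommand{\Her}{\mathsf{Her}}
\newcommand{\st}{\ : \ }
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\title[Annihilating entanglement between many parties]{Annihilating entanglement between exponentially many parties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A linear map between proper cones is $k$-entanglement-annihilating if its $k$th tensor power sends the maximal tensor product into the minimal one. It is open whether a quantum channel having this property for every $k$ must be entanglement-breaking. We observe that the answer is negative if and only if the Werner maps $X\mapsto \Tr(X)I-tX^T$ have the property for one fixed $t>0$, for every $k$ and in every dimension. Our main result is this statement up to a logarithm: in every dimension, $t$ can be taken of order $1/\log k$. If each party is allowed its own channel, we obtain a counterexample of the strongest kind: there is an infinite sequence of channels whose distance to the PPT channels tends to the largest possible value, and whose tensor products output only fully separable states. The proof writes a map factoring through a Lorentz cone as a Gaussian integral and controls the sign of the integrand. We leave open whether the logarithm can be removed.
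\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\CC_1,\dots,\CC_k$ be proper cones in finite-dimensional real vector spaces. Their \emph{minimal tensor product} is the convex cone generated by the tensors $x_1\otimes\dots\otimes x_k$ with $x_j\in\CC_j$. Their \emph{maximal tensor product} consists of the tensors on which $f_1\otimes\dots\otimes f_k$ is nonnegative for all $f_j\in\CC_j^*$. Given further proper cones $\CC_1',\dots,\CC_k'$, we call a tuple $(P_1,\dots,P_k)$ of linear maps \emph{annihilating} if
\[
(P_1\otimes\dots\otimes P_k)(\CC_1\otimes_{\max}\dots\otimes_{\max}\CC_k)\subseteq \CC'_1\otimes_{\min}\dots\otimes_{\min}\CC'_k .
\]
A map $P$ is \emph{$k$-entanglement-annihilating} if the $k$-tuple $(P,\dots,P)$ is annihilating, and \emph{entanglement-annihilating} if this holds for all $k$. The obvious examples are the \emph{entanglement-breaking} maps, i.e., the sums of positive maps of rank one. A pair of cones admitting no other example is called \emph{resilient}.

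These notions are due to Aubrun and M\"uller-Hermes~\cite{AMH23}, who proved that every pair containing a Lorentz cone is resilient. Maps factoring through Lorentz cones were studied further in~\cite{LPMH25}. Aubrun, La Piana and M\"uller-Hermes~\cite{ALPMH26} used them to prove resilience of the pairs formed by the square-based cone and a symmetric cone.

The motivation for this line of work is the cone $\PSD_d$ of positive semidefinite matrices in the space $\Her_d$ of complex Hermitian $d\times d$ matrices. Morav\v{c}\'ikov\'a and Ziman~\cite{MZ10} asked whether local noise that makes every multipartite quantum state fully separable has to be entanglement-breaking. A counterexample would produce a map which is neither completely positive nor completely copositive, although all its tensor powers are positive~\cite{MHRW16}. Such a map would in turn imply the existence of bound entangled states with non-positive partial transpose~\cite{MHRW16} and the failure of the PPT squared conjecture~\cite{MH18}. Both consequences have now been obtained by other means~\cite{Fai26,Ope26}. The existence of the map itself is still open (see~\cite[Open Problem S8]{DBH26}), and so is the resilience of $(\PSD_d,\PSD_d)$ for $d\geq3$.

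For each fixed $k$, there are non-trivial maps with a positive $k$th tensor power~\cite{MHRW16}, and $k$-entanglement-annihilating maps that are not entanglement-breaking~\cite{AMH23}. These examples are small perturbations of entanglement-breaking maps; in~\cite{MHRW16} the perturbation is exponentially small in $k$. They exist even for $d=2$, where resilience holds, and for this reason they are not regarded in~\cite{AMH23} as evidence against resilience. Here we construct examples of a different nature.

\subsection*{Main results}

For $d\geq2$ and $0\leq t\leq1$, the \emph{Werner channel} on $\Her_d$ is
\[
W_{d,t}(X)=\frac{\Tr(X)I-tX^T}{d-t}.
\]
Write $\vartheta$ for the transposition, and call a channel $T$ \emph{PPT} if $\vartheta T$ is completely positive. Entanglement-breaking channels are PPT, while $W_{d,t}$ is not PPT as soon as $t>1/d$ (see~\cite{Wer89}). The whole problem is encoded in the numbers
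\[
\tau_k=\sup\{t\in[0,1]\st W_{d,t}\text{ is $k$-entanglement-annihilating for every } d\geq2\}.
\]

\begin{prop}\label{prop:reduction}
The following are equivalent.
\begin{enumerate}
\item For some $d$, the pair $(\PSD_d,\PSD_d)$ is not resilient.
\item We have $\inf_k\tau_k>0$.
\end{enumerate}
\end{prop}

Our main result comes within a logarithm of the second condition. We set $c=10^{-6}$; no constant has been optimized.

\begin{thm}\label{thm:werner}
Let $t_1,\dots,t_k\in(0,1]$ satisfy
\[
\sum_{j=1}^k e^{-c/t_j}\leq\frac18 .
\]
Then $(W_{d_1,t_1},\dots,W_{d_k,t_k})$ is annihilating for all dimensions $d_1,\dots,d_k\geq 2$. In particular,
\[
\tau_k\geq \frac{c}{\log(8k)} .
\]
\end{thm}

For instance, $W_{d,2/d}$ exceeds the entanglement-breaking threshold by a factor of two. Yet it makes every state of at most $e^{cd/2}/8$ parties fully separable, with no approximation involved. If the cones $\PSD_d$ are resilient, then any distillation protocol proving this must use exponentially many copies.

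We do \emph{not} prove that $\inf_k\tau_k>0$, so the question for a single channel remains open. However, Theorem~\ref{thm:werner} leaves enough room to move as far from the entanglement-breaking channels as is possible. Recall that two channels are at distance at most $2$ in the diamond norm.

\begin{thm}\label{thm:far}
There is a sequence $(T_n)_{n\geq1}$ of quantum channels with the following properties.
\begin{enumerate}
\item We have $\|T_n-S\|_\diamond\geq2-2^{-n}$ for every PPT channel $S$.
\item Every finite tuple of these channels in which each $T_n$ occurs at most $2^n$ times is annihilating.
\end{enumerate}
\end{thm}

Thus $T_1\otimes\dots\otimes T_k$ has only fully separable outputs, for every $k$. Moreover, however large $k$ is, $k$-entanglement-annihilation implies no non-trivial dimension-independent bound on the distance to the entanglement-breaking channels.

Theorem~\ref{thm:werner} is deduced from a result that requires no symmetry. We equip $\Her_d$ with the inner product $\langle X,Y\rangle=\Tr(XY)$ and the associated norm $\|\cdot\|_2$. For a linear map $\Theta$ on $\Her_d$, set
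\[
P_\Theta(X)=\Tr(X)I+\Theta(X).
\]
If $\|\Theta\|_{2\to2}\leq1$, then $P_\Theta$ factors through the Lorentz cone $\{(s,Y)\st s\geq\|Y\|_2\}$, by means of the positive maps $X\mapsto(\Tr X,X)$ and $(s,Y)\mapsto sI+\Theta(Y)$.

\begin{thm}\label{thm:ball}
Let $L_1,\dots,L_k>0$ satisfy $\sum_je^{-L_j}\leq1/8$, and let $\Theta_j$ be linear maps on $\Her_{d_j}$ such that
\[
\|\Theta_j\|_{2\to2}\leq\frac{1}{300\sqrt{L_j(d_j+L_j)}} .
\]
Then $(P_{\Theta_1},\dots,P_{\Theta_k})$ is annihilating.
\end{thm}

For $2\leq k\leq e^d$, the $k$-entanglement-annihilating maps therefore contain a ball around $P_0$ with radius of order $(d\log k)^{-1/2}$. The entanglement-breaking maps contain no such ball of radius larger than $1/d$.

Finally, when $t$ is fixed and $k$ is arbitrary, the entanglement per party that can survive is exponentially small in $1/t$.

\begin{thm}\label{thm:rate}
Let $0<t\leq1/100$, $d\geq2$ and $k\geq1$. For every $x\in\PSD_d^{\otimes_{\max}k}$ of trace one, there are fully separable states $\sigma_+,\sigma_-$ and a number $r\geq0$ such that
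\[
W_{d,t}^{\otimes k}(x)=(1+r)\sigma_+-r\sigma_-\qquad\text{and}\qquad\frac1k\log(1+2r)\leq e^{-1/(48t)} .
\]
\end{thm}

The idea behind Theorem~\ref{thm:ball} is the following. The value of an entanglement witness on an output equals $\E[FH]$, where $F$ and $H$ are multilinear polynomials in two weakly correlated families of Gaussian matrices. These matrices are in general not positive semidefinite, so $F$ and $H$ take both signs. An $L^1$ inequality for one factor, which tensorizes by Fubini's theorem, shows that the negative part of $F$ is small. Since $\E[FH]$ may be exponentially small in $k$, this does not suffice. The point is that the estimate survives conditioning on the second family, and hence holds relative to the weight $|H|$. By symmetry, $FH$ is then positive on most of the mass of $|FH|$. The argument uses that $F$ and $H$ are scalar-valued, and it applies to maps that are neither completely positive nor completely copositive.

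\section{Preliminaries}

A convex cone is \emph{proper} if it is closed, contains no line and has nonempty interior. A linear map is \emph{positive} if it sends the input cone into the output cone. We identify $\Her_d$ with its dual, so that $\PSD_d$ is selfdual. We write $\|X\|$ for the operator norm of a matrix and $\tr$ for the trace of a linear map on $\Her_d$.

\subsection{Annihilating tuples}

The minimal tensor product is closed, and its dual is the maximal tensor product of the dual cones. Hence $(P_1,\dots,P_k)$ is annihilating if and only if
\begin{equation}\label{eq:dual}
\langle y,(P_1\otimes\dots\otimes P_k)(x)\rangle\geq0
\end{equation}
for all $x\in\CC_1\otimes_{\max}\dots\otimes_{\max}\CC_k$ and $y\in(\CC'_1)^*\otimes_{\max}\dots\otimes_{\max}(\CC'_k)^*$.

We write $Q\preceq P$ if $Q$ is a finite sum of maps $BPA$ with $A$ and $B$ positive. This relation is transitive, and the maps $Q\preceq P$ between two given cones form a convex cone. Part (i) of the next lemma is essentially contained in~\cite{AMH23}.

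\begin{lem}\label{lem:basic}
We have the following.
\begin{enumerate}
\item[(i)] If $(P_1,\dots,P_k)$ is annihilating and $Q_j\preceq P_j$ for all $j$, then $(Q_1,\dots,Q_k)$ is annihilating.
\item[(ii)] If $P\neq0$ is positive and $Q$ is entanglement-breaking, then $Q\preceq P$.
\item[(iii)] Split an annihilating tuple of maps between positive semidefinite cones into groups. Replace each group by its tensor product, viewed as a map between larger positive semidefinite cones. The new tuple is annihilating.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Expand $Q_1\otimes\dots\otimes Q_k$. Tensor products of positive maps preserve both the maximal and the minimal tensor product.

(ii) Choose $x$ in the input cone of $P$ and a positive functional $f$ with $f(Px)=1$. A positive map $y\,g(\cdot)$ of rank one equals $BPA$ for $A=x\,g(\cdot)$ and $B=y\,f(\cdot)$.

(iii) Tensor products of positive semidefinite matrices are positive semidefinite. Grouping therefore shrinks the maximal tensor product and enlarges the minimal one.
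\end{proof}

\subsection{Twirling}

Set $R_{d,t}(X)=\Tr(X)I-tX$ on $\Her_d$. Since $\vartheta$ is a positive involution, we have $W_{d,t}\preceq R_{d,t}\preceq W_{d,t}$. For $0\leq t\leq t'\leq1$, the map $R_{d,t}$ is a convex combination of $R_{d,t'}$ and the entanglement-breaking map $R_{d,0}$, so that
\begin{equation}\label{eq:monotone}
R_{d,t}\preceq R_{d,t'} .
\end{equation}
The following lemma combines Werner's twirl~\cite{Wer89} with an embedding. The same device is applied to undistillable states in~\cite[Lemma 1]{Fai26}.

\begin{lem}\label{lem:twirl}
Let $R$ be a positive map on $\Her_m$ with $\tr R<0$, and set $p=-\tr R/\Tr R(I)$. Then $0<p\leq1$, and $R_{d,t}\preceq R$ for all $d\geq2$ and $0\leq t\leq p$.
\end{lem}

\begin{proof}
As $R$ is positive and nonzero, we have $\Tr R(I)>0$, and we may assume $\Tr R(I)=1$. Let $D=\max(d,m)$ and let $V:\C^m\to\C^D$ be an isometry. Average the maps
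\[
X\mapsto UV\,R(V^*U^*XUV)\,V^*U^*
\]
over a Haar unitary $U$, and call the result $\bar R$. By Carath\'eodory's theorem the average is a finite convex combination, so $\bar R\preceq R$. Since $\bar R$ commutes with unitary conjugations, it has the form $\bar R(X)=a\Tr(X)I-bX$. The construction gives
\[
aD-bD^2=\tr\bar R=-p,\qquad aD^2-bD=\Tr\bar R(I)=1 .
\]
It follows that $a>0$ and $b/a=(1+pD)/(D+p)$. Positivity of $\bar R$ forces $b\leq a$, that is, $p\leq1$, and then $b/a\geq p$. By~\eqref{eq:monotone} we get $R_{D,t}\preceq R$ for $t\leq p$. Compressing input and output to a $d$-dimensional subspace gives $R_{d,t}\preceq R_{D,t}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Suppose that a map $P$ on $\Her_m$ is entanglement-annihilating but not entanglement-breaking. The entanglement-breaking maps form the trace-dual of the cone of positive maps~\cite[Lemma 2.4]{AMH23}, so there is a positive map $Q$ with $\tr(QP)<0$. Apply Lemma~\ref{lem:twirl} to $R=QP$. We obtain $p>0$ such that $W_{d,p}\preceq P$ for all $d$, and Lemma~\ref{lem:basic}(i) gives $\tau_k\geq p$ for all $k$.

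Conversely, let $0<t<\inf_k\tau_k$ and $d>1/t$. By~\eqref{eq:monotone}, the channel $W_{d,t}$ is entanglement-annihilating. It is not entanglement-breaking since it is not PPT.
\end{proof}

\subsection{Gaussian vectors}

Gaussian vectors may be degenerate and need not be centered. We say that a Gaussian vector $Z$ in $\Her_d$ has \emph{covariance at most $\sigma^2$} if the variance of $\langle Z,X\rangle$ is at most $\sigma^2\|X\|_2^2$ for all $X$. We need two standard estimates.

\begin{lem}\label{lem:rare}
Let $q$ be a real polynomial of degree at most $2$ in a Gaussian vector, and let $A$ be an event. Then $\E[|q|\one_A]\leq9\,\Prob(A)^{1/2}\,\E|q|$.
\end{lem}

\begin{proof}
Gaussian hypercontractivity gives $\|q\|_{L^4}\leq3\|q\|_{L^2}$, see~\cite[Theorem 5.10]{Jan97}. Together with H\"older's inequality $\|q\|_{L^2}^3\leq\|q\|_{L^1}\|q\|_{L^4}^2$, this yields $\|q\|_{L^2}\leq9\|q\|_{L^1}$. Now apply the Cauchy--Schwarz inequality.
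\end{proof}

\begin{lem}\label{lem:norm}
Let $Z$ be a centered Gaussian vector in $\Her_d$ with covariance at most $\sigma^2$. For every $L>0$, we have $\Prob(\|Z\|>6\sigma\sqrt{d+L})\leq e^{-4L}$.
\end{lem}

\begin{proof}
The unit sphere of $\C^d$ contains a $1/4$-net $\mathcal N$ with at most $9^{2d}$ points, and $\|Z\|\leq2\max_{v\in\mathcal N}|\langle Z,vv^*\rangle|$. Each variable $\langle Z,vv^*\rangle$ is a centered Gaussian of variance at most $\sigma^2$. Its modulus exceeds $3\sigma\sqrt{d+L}$ with probability at most $e^{-9(d+L)/2}$. Since $81<e^{9/2}$, a union bound finishes the proof.
\end{proof}

\section{Almost positive functionals and annihilation}

In this section the cones are arbitrary.

\subsection{Almost positive functionals}

Let $\CC\subseteq V$ be a proper cone and $\delta\geq0$. An integrable random element $\varphi$ of $V^*$ is called \emph{$\delta$-positive on $\CC$} if there is an integrable random element $\xi$ of $\CC^*$ such that
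\begin{equation}\label{eq:almost}
\E\xi=\E\varphi\qquad\text{and}\qquad\E|\varphi(v)|\leq(1+\delta)\,\E|\xi(v)|\quad\text{for all }v\in V .
\end{equation}
This is a property of the law of $\varphi$. The inequality is required on the whole space $V$, and not only on $\CC$. This allows us to use the classical fact that contractions between subspaces of $L^1$ can be tensorized.

\begin{lem}\label{lem:fubini}
Let $\varphi_1,\dots,\varphi_k$ be independent, with $\varphi_j$ being $\delta_j$-positive on $\CC_j$. Let $x\in\CC_1\otimes_{\max}\dots\otimes_{\max}\CC_k$ and $F=(\varphi_1\otimes\dots\otimes\varphi_k)(x)$. Then
\[
\E|F|\leq\prod_{j=1}^k(1+\delta_j)\,\E F\qquad\text{and}\qquad\E\big[|F|\one_{\{F<0\}}\big]\leq\frac12\Big(\sum_{j=1}^k\delta_j\Big)\E|F| .
\]
\end{lem}

\begin{proof}
Choose $\xi_1,\dots,\xi_k$ as in~\eqref{eq:almost}, independent of each other and of $\varphi_1,\dots,\varphi_k$. For $0\leq j\leq k$, set
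\[
F_j=(\xi_1\otimes\dots\otimes\xi_j\otimes\varphi_{j+1}\otimes\dots\otimes\varphi_k)(x).
\]
Fix $j\geq 1$ and condition on all functionals with index different from $j$. Contracting $x$ with them produces a vector $v\in V_j$ such that $F_{j-1}=\varphi_j(v)$ and $F_j=\xi_j(v)$. By~\eqref{eq:almost}, we obtain $\E|F_{j-1}|\leq(1+\delta_j)\E|F_j|$.

We have $F_0=F$, and $F_k\geq0$ by definition of the maximal tensor product. Independence gives $\E F_k=\E F$, and the first inequality follows. For the second one, write
\[
2\,\E\big[|F|\one_{\{F<0\}}\big]=\E|F|-\E F\leq\Big(1-\prod_j(1+\delta_j)^{-1}\Big)\E|F|\leq\Big(\sum_j\delta_j\Big)\E|F| . \qedhere
\]
\end{proof}

\subsection{A criterion for annihilation}

Let $\CC\subseteq V$ and $\CC'\subseteq V'$ be proper cones, and let $P:V\to V'$ be linear. A \emph{Gaussian model for $P$ with error $\delta$} is a Gaussian vector $(\varphi,\psi)$ in $V^*\times V'$ with the following properties.
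\begin{enumerate}
\item[(a)] We have $P(v)=\E[\varphi(v)\psi]$ for all $v\in V$.
\item[(b)] Outside an event determined by $\psi$ and of probability at most $\delta^4$, the conditional law of $\varphi$ given $\psi$ is $\delta$-positive on $\CC$.
\item[(c)] Outside an event determined by $\varphi$ and of probability at most $\delta^4$, the conditional law of $\psi$ given $\varphi$ is $\delta$-positive on $(\CC')^*$.
\end{enumerate}
The next proposition is our main tool.

\begin{prop}\label{prop:criterion}
Suppose that $P_j$ has a Gaussian model with error $\delta_j$ for $1\leq j\leq k$. If $\sum_j\delta_j\leq1/8$, then $(P_1,\dots,P_k)$ is annihilating.
\end{prop}

\begin{proof}
Take the models $(\varphi_j,\psi_j)$ to be independent for different $j$. Given $x$ and $y$ as in~\eqref{eq:dual}, set
\[
F=(\varphi_1\otimes\dots\otimes\varphi_k)(x),\qquad H=\langle y,\psi_1\otimes\dots\otimes\psi_k\rangle,\qquad M=\E|FH| .
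\]
By (a) and independence,
\begin{equation}\label{eq:integral}
\langle y,(P_1\otimes\dots\otimes P_k)(x)\rangle=\E[FH].
\end{equation}
Let $A_j$ be the exceptional event in condition (b) for the $j$th model, and let $A=\bigcup_jA_j$.

We first bound the contribution of $A$. Condition on all pairs $(\varphi_i,\psi_i)$ with $i\neq j$. Then $FH$ is a polynomial of degree at most $2$ in the Gaussian vector $(\varphi_j,\psi_j)$, and $A_j$ still has probability at most $\delta_j^4$. We apply Lemma~\ref{lem:rare} and average over the other pairs, which gives $\E[|FH|\one_{A_j}]\leq9\delta_j^2M$. Summing over $j$, we get
\begin{equation}\label{eq:bad}
\E\big[|FH|\one_A\big]\leq\frac{9}{64}M .
\end{equation}

Next, condition on $\psi=(\psi_1,\dots,\psi_k)$. This determines both $H$ and $\one_A$. The functionals $\varphi_1,\dots,\varphi_k$ are conditionally independent, and the conditional law of $\varphi_j$ is its law given $\psi_j$. Outside $A$, Lemma~\ref{lem:fubini} therefore applies and gives
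\[
\E\big[|F|\one_{\{F<0\}}\,\big|\,\psi\big]\leq\frac1{16}\,\E\big[|F|\,\big|\,\psi\big].
\]
Multiply by $|H|\one_{A^c}$, take expectations and add~\eqref{eq:bad}. The result is
\[
\E\big[|FH|\one_{\{F<0\}}\big]\leq\frac{13}{64}M .
\]
The same argument, with (c) in place of (b), gives the same bound for $\E[|FH|\one_{\{H<0\}}]$. If $FH<0$, then $F<0$ or $H<0$. Hence
\[
\E[FH]=M-2\,\E\big[|FH|\one_{\{FH<0\}}\big]\geq M-\frac{52}{64}M\geq0 .
\]
By~\eqref{eq:integral}, this proves~\eqref{eq:dual}.
\end{proof}

A $0$-positive functional lies in $\CC^*$ almost surely, so a Gaussian model with error $0$ exists only for entanglement-breaking maps. For any other map, a fixed model covers only finitely many tensor powers. Its error will be a Gaussian tail probability, and this is the source of the logarithm in Theorem~\ref{thm:werner}.

\section{Annihilation on the positive semidefinite cones}

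\subsection{Almost positive random matrices}

We write $s_+=\max(s,0)$. The next lemma asks that a random matrix be nearly positive on each fixed state. This is much weaker than being positive semidefinite with high probability. The lower bound in its proof is the fourth-moment argument used for state discrimination in~\cite{AE07,MWW09}.

\begin{lem}\label{lem:psd}
Let $B\in\Her_d$ satisfy $B\geq I/2$, and let $Z$ be a centered random element of $\Her_d$ such that
\[
\E\big(\langle Z,X\rangle-1\big)_+\leq\delta/2\qquad\text{whenever }\|X\|_2\leq12 .
\]
Then $B+Z$ is $\delta$-positive on $\PSD_d$.
\end{lem}

\begin{proof}
Let $g$ be a standard complex Gaussian vector in $\C^d$, normalized by $\E[gg^*]=I$. The matrix
\[
\xi=B+\tfrac12(gg^*-I)
\]
is positive semidefinite and has mean $B$. Fix $X\neq0$ with eigenvalues $\lambda_1,\dots,\lambda_d$, and set
\[
m=\langle B,X\rangle,\qquad Y=\langle gg^*-I,X\rangle,\qquad N=\E|\langle\xi,X\rangle|=\E|m+Y/2| .
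\]
The variable $Y$ has the law of $\sum_i\lambda_i(e_i-1)$, where the $e_i$ are independent exponential variables of mean one. Consequently,
\[
\E Y^2=\|X\|_2^2,\qquad\E Y^4=3\|X\|_2^4+6\sum_i\lambda_i^4\leq9\|X\|_2^4 .
\]
H\"older's inequality gives $\E|Y|\geq\|X\|_2/3$. We also have $|m|\leq N$ by Jensen's inequality, and $\E|Y|\leq2(N+|m|)\leq4N$. Thus $\|X\|_2\leq12N$.

Rescale $X$ so that $N=1$, and let $z=\langle Z,X\rangle$. Now $|m|\leq1$ and $\|X\|_2\leq12$. Since $\E z=0$, the hypothesis applied to $\pm X$ gives
\[
\E|1\mp z|=1+2\,\E(\pm z-1)_+\leq1+\delta .
\]
The convex function $s\mapsto\E|s+z|$ is therefore at most $1+\delta$ on $[-1,1]$. Evaluating it at $s=m$ proves~\eqref{eq:almost}.
\end{proof}

\begin{cor}\label{cor:gaussian}
Let $L\geq1$, and let $\varphi$ be a Gaussian vector in $\Her_d$ with $\E\varphi\geq I/2$ and covariance at most $1/(289L)$. Then $\varphi$ is $e^{-L}$-positive on $\PSD_d$.
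\end{cor}

\begin{proof}
If $\|X\|_2\leq12$, then $z=\langle\varphi-\E\varphi,X\rangle$ is a centered Gaussian variable of variance $s^2\leq1/(2L)$. We may assume $s>0$, and then
\[
\E(z-1)_+\leq\E\big[z\one_{\{z>1\}}\big]=\frac{s}{\sqrt{2\pi}}\,e^{-1/(2s^2)}\leq\frac12e^{-L}.
\]
The result follows from Lemma~\ref{lem:psd}.
\end{proof}

\subsection{When the maps factor through a Lorentz cone: Proof of Theorem~\ref{thm:ball}}

The hypothesis implies $L_j\geq\log8>1$. By Proposition~\ref{prop:criterion}, it is enough to construct a Gaussian model for $P_\Theta$ with error $e^{-L}$ whenever
\[
L\geq1\qquad\text{and}\qquad\|\Theta\|_{2\to2}\leq\frac{1}{300\sqrt{L(d+L)}} .
\]

Set $\theta=1/(17\sqrt L)$ and $K=\theta^{-2}\Theta$. Then $\|K\|_{2\to2}\leq289/300<1$. Let $G$ and $G_1$ be independent standard Gaussian vectors in the Euclidean space $\Her_d$, and define
\[
G'=KG+(\mathrm{id}-KK^*)^{1/2}G_1,\qquad\varphi=I+\theta G,\qquad\psi=I+\theta G' .
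\]
The vector $G'$ is again standard Gaussian. Condition (a) holds since
\[
\E\big[\langle\varphi,X\rangle\psi\big]=\Tr(X)I+\theta^2K(X)=P_\Theta(X).
\]

The vector $G-K^*G'$ is uncorrelated with $G'$, hence independent of it, and it has covariance operator $\mathrm{id}-K^*K$. Given $\psi$, the vector $\varphi$ is thus Gaussian with mean $I+\theta K^*G'$ and covariance at most $\theta^2=1/(289L)$. By Corollary~\ref{cor:gaussian}, its conditional law is $e^{-L}$-positive as soon as
\begin{equation}\label{eq:mean}
\|\theta K^*G'\|\leq1/2 .
\end{equation}
The centered Gaussian vector $\theta K^*G'$ has covariance at most $\sigma^2$, where
\[
\sigma=\frac{\|\Theta\|_{2\to2}}{\theta}\leq\frac{17}{300\sqrt{d+L}} .
\]
Since $6\sigma\sqrt{d+L}<1/2$, Lemma~\ref{lem:norm} shows that~\eqref{eq:mean} fails with probability at most $e^{-4L}$. This proves (b).

Given $\varphi$, the vector $\psi$ is Gaussian with mean $I+\theta KG$ and covariance at most $\theta^2$. The same estimate, applied to $\theta KG$, proves (c). \qed

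\subsection{When the maps are Werner channels: Proof of Theorem~\ref{thm:werner}}

We apply Theorem~\ref{thm:ball} in one well-chosen dimension and reach all other dimensions by twirling. Set $L_j=c/t_j$ and $m_j=\lfloor1/t_j\rfloor$. Then $L_j\geq\log8$ and
\[
m_j\geq10^6L_j-1\geq5\cdot10^5L_j .
\]
It follows that $600^2L_j(m_j+L_j)\leq m_j^2$, or equivalently
\[
\frac{2}{m_j}\leq\frac{1}{300\sqrt{L_j(m_j+L_j)}} .
\]
Let $R_j=R_{m_j,2/m_j}$. This is the map $P_\Theta$ on $\Her_{m_j}$ with $\Theta=-(2/m_j)\,\mathrm{id}$, so $(R_1,\dots,R_k)$ is annihilating by Theorem~\ref{thm:ball}. Each $R_j$ is positive, and
\[
\frac{-\tr R_j}{\Tr R_j(I)}=\frac{m_j}{m_j^2-2}\geq\frac1{m_j}\geq t_j .
\]
Lemma~\ref{lem:twirl} gives $W_{d_j,t_j}\preceq R_j$ for every choice of $d_j$, and we conclude by Lemma~\ref{lem:basic}(i). The bound on $\tau_k$ is the case $t_1=\dots=t_k=c/\log(8k)$. \qed

\subsection{When the number of parties is arbitrary: Proof of Theorem~\ref{thm:rate}}

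Let $g$ be as in the proof of Lemma~\ref{lem:psd} and let $u=g/|g|$. Set
\[
s=\frac{t(d+1)}{d-t}\leq2t,\qquad Z=-s(d\,uu^*-I),\qquad\varphi=I+Z .
\]
From $\E[uu^*]=I/d$ and $\E[\langle uu^*,X\rangle uu^*]=(\Tr(X)I+X)/(d(d+1))$, we obtain
\begin{equation}\label{eq:sphere}
W_{d,t}(X)=\E\big[\langle\varphi,X\rangle(uu^*)^T\big].
\end{equation}

We claim that $\varphi$ is $e^{-\beta}$-positive, where $\beta=1/(48t)>2$. Let $X$ have eigenvalues $\lambda_i$ and satisfy $\|X\|_2\leq12$. Put $z=\langle Z,X\rangle$ and $a_i=-\beta s\lambda_i$, so that $\sum_ia_i^2\leq1/4$. Since $\E[gg^*\,|\,u]=d\,uu^*$, Jensen's inequality gives
\[
\E e^{\beta z}\leq\E e^{-\beta s\langle gg^*-I,X\rangle}=\prod_i\frac{e^{-a_i}}{1-a_i}\leq\prod_ie^{a_i^2}\leq e^{1/4}.
\]
Here we used that $e^{-a}/(1-a)\leq e^{a^2}$ for $|a|\leq1/2$. The inequality $w_+\leq e^{w-1}$ now shows that
\[
\E(z-1)_+\leq\beta^{-1}e^{-3/4}e^{-\beta}\leq\tfrac12e^{-\beta},
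\]
and the claim follows from Lemma~\ref{lem:psd}.

Take independent copies $(\varphi_j,u_j)$ of $(\varphi,u)$, and set
\[
F=\langle\varphi_1\otimes\dots\otimes\varphi_k,x\rangle,\qquad\Pi=(u_1u_1^*)^T\otimes\dots\otimes(u_ku_k^*)^T .
\]
Then $\Pi$ is a product state and $\E F=1$. By~\eqref{eq:sphere},
\[
W_{d,t}^{\otimes k}(x)=\E[F_+\Pi]-\E[(-F)_+\Pi].
\]
Both terms belong to the minimal tensor product. Their traces are $1+r$ and $r$, where $r=\E(-F)_+$. Finally, Lemma~\ref{lem:fubini} gives $1+2r=\E|F|\leq(1+e^{-\beta})^k$. \qed

\section{Application: Annihilating channels far from the PPT channels}

Let $\omega$ be the maximally entangled state on $\C^d\otimes\C^d$, let $\mathbb F$ be the flip operator, and let $\Gamma$ denote the partial transposition, so that $\mathbb F^\Gamma=d\,\omega$. The Choi state of a channel is obtained by applying the channel to one half of a maximally entangled state. It has a positive partial transpose if the channel is PPT. The diamond distance of two channels is at least the distance of their Choi states in the trace norm. The following lemma uses the standard technique of testing the copies one after the other.

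\begin{lem}\label{lem:distance}
For $d\geq2$, $N\geq1$ and every PPT channel $S$ on $\Her_{d^N}$, we have
\[
\big\|W_{d,2/d}^{\otimes N}-S\big\|_\diamond\geq2-4e^{-N/(8d^4)} .
\]
\end{lem}

\begin{proof}
The Choi states of both channels live on $N$ copies of $\C^d\otimes\C^d$. On each copy, perform the measurement $M_\pm=\frac12(I\pm\mathbb F/d)$, and denote the outcomes by $s_1,\dots,s_N\in\{-1,1\}$. Let $A$ be the event that $\sum_js_j\leq-N/(2d^2)$.

The Choi state of $W_{d,2/d}$ is $\rho=(I-2\mathbb F/d)/(d^2-2)$. For the state $\rho^{\otimes N}$, the outcomes are independent with mean $-1/(d^2-2)\leq-d^{-2}$. By Hoeffding's inequality, $A$ has probability at least $1-e^{-N/(8d^4)}$.

Now consider the Choi state of $S$. The operators $M_\pm$ and $M_\pm^\Gamma=\frac12(I\pm\omega)$ are all positive semidefinite. Given $s_1,\dots,s_{j-1}$, the state $\sigma$ of the $j$th copy therefore has a positive partial transpose. The conditional mean of $s_j$ is then $\Tr(\sigma^\Gamma\omega)\geq0$. By the Azuma--Hoeffding inequality, $A$ has probability at most $e^{-N/(8d^4)}$.

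The distance of two states in the trace norm is at least twice the difference of the probabilities they assign to $A$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:far}]
Choose an integer $C\geq2$ so large that, for every $n\geq1$, the number $d_n=Cn$ satisfies
\[
4e^{-d_n/8}\leq2^{-n}\qquad\text{and}\qquad d_n^5\,e^{-cd_n/2}\leq4^{-n}/8 .
\]
Let $T_n$ be the tensor product of $d_n^5$ copies of $W_{d_n,2/d_n}$. The first property follows from Lemma~\ref{lem:distance}.

Consider a tuple as in the second property, and split each of its entries into Werner channels. The parameters $t_j$ of these channels satisfy
\[
\sum_je^{-c/t_j}\leq\sum_{n\geq1}2^nd_n^5\,e^{-cd_n/2}\leq\frac18 .
\]
They form an annihilating tuple by Theorem~\ref{thm:werner}, and we conclude by Lemma~\ref{lem:basic}(iii).
\end{proof}

We finish with a consequence for tensor-stable positivity. A completely positive trace-preserving map has diamond norm one. The size of $\|P\|_\diamond$ and $\|\vartheta P\|_\diamond$ thus measures how far a trace-preserving map $P$ is from the two known classes of maps with only positive tensor powers.

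\begin{cor}
For every $k\geq1$ and every $M>0$, there is a trace-preserving map $P$ between matrix algebras such that $P^{\otimes k}$ is positive and
\[
\min\big(\|P\|_\diamond,\|\vartheta P\|_\diamond\big)\geq M .
\]
\end{cor}

\begin{proof}
Let $P=T_n\otimes\vartheta T_n$, with $T_n$ as above and $2^n\geq2k$. Since $\vartheta T_n\preceq T_n$, Theorem~\ref{thm:far} and Lemma~\ref{lem:basic} show that $P$ is $k$-entanglement-annihilating. In particular, $P^{\otimes k}$ is positive.

Write $d=d_n$. The matrix $\rho^\Gamma=(I-2\omega)/(d^2-2)$ has trace norm $1+2/(d^2-2)$. The normalized Choi matrices of $P$ and $\vartheta P$ therefore both have trace norm at least $(1+2d^{-2})^{d^5}$, which exceeds $M$ for large $n$.
\end{proof}

\begin{thebibliography}{ALPMH26}

\bibitem[AE07]{AE07}
A.~Ambainis and J.~Emerson.
Quantum $t$-designs: $t$-wise independence in the quantum world.
In \emph{22nd IEEE Conference on Computational Complexity}, pages 129--140, 2007.

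\bibitem[ALPMH26]{ALPMH26}
G.~Aubrun, F.~La~Piana, and A.~M\"uller-Hermes.
Factorization through Lorentz cones.
arXiv:2606.27825, 2026.

\bibitem[AMH23]{AMH23}
G.~Aubrun and A.~M\"uller-Hermes.
Annihilating entanglement between cones.
\emph{Comm. Math. Phys.}, 400:931--976, 2023.

\bibitem[DBH26]{DBH26}
S.~Das, S.~B\"auml, and K.~Horodecki.
The composition of any two PPT channels is key breaking.
arXiv:2612.02372, 2026.

\bibitem[Fai26]{Fai26}
I.~Faisal.
Bound entanglement with negative partial transpose exists in every local dimension at least three.
arXiv:2611.34921, 2026.

\bibitem[Jan97]{Jan97}
S.~Janson.
\emph{Gaussian Hilbert Spaces}.
Cambridge University Press, 1997.

\bibitem[LPMH25]{LPMH25}
F.~La~Piana and A.~M\"uller-Hermes.
Annihilating and breaking Lorentz cone entanglement.
arXiv:2506.14480, 2025.

\bibitem[MH18]{MH18}
A.~M\"uller-Hermes.
Decomposability of linear maps under tensor powers.
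\emph{J. Math. Phys.}, 59:102203, 2018.

\bibitem[MHRW16]{MHRW16}
A.~M\"uller-Hermes, D.~Reeb, and M.~M. Wolf.
Positivity of linear maps under tensor powers.
\emph{J. Math. Phys.}, 57:015202, 2016.

\bibitem[MWW09]{MWW09}
W.~Matthews, S.~Wehner, and A.~Winter.
Distinguishability of quantum states under restricted families of measurements with an application to quantum data hiding.
\emph{Comm. Math. Phys.}, 291:813--843, 2009.

\bibitem[MZ10]{MZ10}
L.~Morav\v{c}\'ikov\'a and M.~Ziman.
Entanglement-annihilating and entanglement-breaking channels.
\emph{J. Phys. A}, 43:275306, 2010.

\bibitem[Ope26]{Ope26}
OpenAI.
Entanglement with zero distillable secret key in local dimension ten.
Preprint, github.com/openai/math, 2026.

\bibitem[Wer89]{Wer89}
R.~F. Werner.
Quantum states with Einstein--Podolsky--Rosen correlations admitting a hidden-variable model.
\emph{Phys. Rev. A}, 40:4277--4281, 1989.

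\end{thebibliography}

\end{document}
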